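\documentclass{amsart}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\X}{\mathbf{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Limits of Markov Chains without Reversibility]{Limits of Markov Chains without Reversibility or Bounded Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Towsner, following a conjecture of Aldous, constructed limits for sequences of finite reversible Markov chains whose traces are uniformly bounded at every positive time. We remove both hypotheses. If the transition densities of a sequence of finite chains are uniformly integrable after time $\tau$, then along a subsequence they converge after time $2\tau$ to the densities of a continuous Markov semigroup, up to a fast rotation by a compact abelian group of its symmetries. Neither the rotation nor the factor $2$ can be avoided, and both disappear for reversible chains. It follows that a convergent sequence of off-diagonal density arrays has a Markov chain as its limit if and only if no mass is lost. The limit is then unique, and is a strong Feller process on a Polish space.
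\end{abstract}

\maketitle

\section{Introduction}

A large finite Markov chain can be probed by drawing a few states from its stationary distribution and recording the transition densities between them. Aldous \cite{aldousnote} proposed taking limits of chains through these random arrays, and conjectured that a limiting array again comes from a Markov chain, now on a general measure space. Towsner \cite{towsner} proved this under the two hypotheses Aldous had suggested: the chains are reversible, and at each positive time the traces of their transition matrices are uniformly bounded. The proof passes to the limit in the eigenfunction expansion, and so uses both. Here we determine what is true without them.

The trace bound can be replaced by uniform integrability of the densities, which is also necessary. Dropping reversibility changes the answer. A walk around a cycle of length $n$ which always steps forward makes about $n$ laps in the time it takes to spread out, and on that time scale no subsequence of its arrays converges. Seen from a rotating frame, however, it converges to Brownian motion. Our main theorem says that this is the only thing that can go wrong: every uniformly integrable sequence has a subsequence which converges in a frame rotating along a compact abelian group. The theorem also covers sequences which become uniformly integrable only after a positive time. In particular it applies to \emph{every} sequence of finite chains once time has been normalized.

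Section 2 gives the definitions and states the results, of which Theorems \ref{thm:main} and \ref{thm:arrays} are the main ones. Section 3 develops a substitute for the eigenfunction expansion, and Sections 4 and 5 use it to prove these two theorems. Section 6 proves a converse and uniqueness, and Section 7 puts a topology on the limit. The examples in Section 8 show that the conclusions are sharp.

The closest work after \cite{towsner} is that of Zhang \cite{zhang}, on Aldous' further conjecture \cite{aldousslides} that the limit is a Feller process for a natural Polish topology. Keeping Towsner's hypotheses, Zhang realizes the limit as a right process, obtains the strong Feller property under an additional uniform bound on the eigenfunctions, and exhibits a limit with no $C_0$-Feller realization on any locally compact space. We show that a strong Feller realization on a Polish space always exists. Our construction uses only diagonal subsequences, so it also supplies a proof of Towsner's theorem without ultraproducts, which is listed as an open question of Aldous in \cite{zhang}.

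Several of our tools have familiar sources. Uniform integrability is a known compactness criterion for unbounded graph limits \cite{bccz}, and we compare kernels through couplings as in \cite{janson}. Using eigenfunctions as coordinates is the idea behind the spectral convergence of manifolds \cite{kk} and the types of \cite{towsner}. Building a compact group from unimodular eigenvalues is modeled on the Halmos--von Neumann and Jacobs--de Leeuw--Glicksberg theorems \cite{efhn}. Section 7 uses Dynkin's space of entrance laws \cite{dynkin} and the classical treatment of branch points of Ray processes \cite{getoor}.

\section{Chains, Densities, and Arrays}

\subsection{Densities}

All probability spaces are standard, and functions may be complex valued. A \emph{Markov operator} on $(\Omega,\pi)$ is a positivity preserving operator $A$ on $L^2(\pi)$ with $A1=A^*1=1$. It acts as a contraction on every $L^p$. It has \emph{density} $a\in L^1(\pi\times\pi)$ if $Af(x)=\int a(x,y)f(y)\,d\pi(y)$. If $B$ is another Markov operator, then $BA$ and $AB$ have densities $(B\otimes I)a$ and $(I\otimes B^*)a$. Since $B\otimes I$ and $I\otimes B^*$ are again Markov, they do not increase $\|a\|_2$, or $\|(a-M)_+\|_1$, or the $L^1$ distance between two densities.

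A trace class operator $A=\sum_js_j\langle\cdot,e_j\rangle e'_j$ has a \emph{diagonal}
\[\diag A=\sum_js_je_j'\overline{e_j}\in L^1(\pi).\]
It is characterized by $\int f\diag A\,d\pi=\tr(fA)$ for bounded $f$. Hence it is linear in $A$, and its $L^1$ norm is at most the trace norm of $A$. If $A$ is a product of Hilbert--Schmidt operators with kernels $b$ and $c$, then $\diag A(x)=\int b(x,y)c(y,x)\,d\pi(y)$. When a trace class operator has kernel $a$, we always read $a(x,x)$ as $\diag A(x)$.

\subsection{Finite Chains}

A \emph{finite chain} is an irreducible continuous time Markov chain on a finite set. For a sequence of them, we write $\Omega_n$ for the state space, $Q_n$ for the rate matrix, $\pi_n$ for the stationary distribution, and $P_{n,t}=e^{tQ_n}$. The density of $P_{n,t}$ is $p_{n,t}(x,y)=P_{n,t}(x,y)/\pi_n(y)$, and $P^*_{n,t}$ is the semigroup of the time reversed chain.

\begin{definition}
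The two \emph{thresholds} of a sequence of finite chains are
\begin{align*}
\tau&=\inf\{t>0 : \lim_{M\to\infty}\sup_n\|(p_{n,t}-M)_+\|_1=0\},\\
\sigma&=\inf\{t>0 : \sup_n\|p_{n,t}\|_2<\infty\}.
\end{align*}
\end{definition}

Thus $0\le\tau\le\sigma\le\infty$. The densities are uniformly integrable at every time $t>\tau$, and bounded in $L^2$ at every time $t>\sigma$.

Put $G_n(t)=\tr P_{n,t}$. For reversible chains $G_n(2t)=\|p_{n,t}\|_2^2$. The \emph{bounded sequences} of \cite{towsner} are therefore the reversible sequences with $\sigma=0$, normalized by $G_n(1)=2$.

The condition $\tau=0$ is much weaker. Consider the walk on $\{0,\ldots,n\}$ which steps up at rate $1$ and down at rate $2$. Here $G_n(t)\geq(n+1)e^{-3t}$, so $\sigma=\infty$. On the other hand $p_{n,t}(x,y)\le2^{y+1}$, and the column $y$ carries mass at most $2^{-y}$, so $\tau=0$. The limit is a queue whose spectrum is not discrete.

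\subsection{Measurable Chains}

\begin{definition}
A \emph{measurable chain} is a probability space $(\Omega,\pi)$ with a strongly continuous semigroup $(S_t)_{t\geq0}$ of Markov operators, where $S_0=I$. It is \emph{reversible} if each $S_t$ is self-adjoint. It is a \emph{density chain} if $S_t$ has a density $p_t$ for every $t>0$.

A \emph{rotation group} of the chain is a compact metrizable abelian group $K$, acting on $\Omega$ by measure preserving maps, such that the operators $U_gf=f\circ g$ are strongly continuous in $g$ and commute with every $S_t$.
\end{definition}

If $S_r$ has a density, then for $t\geq r$ the operator $U_gS_t$ has the density
\[p_t^g(x,y)=p_t(gx,y).\]
Since $p_t^g=(U_gS_{t-r}\otimes I)p_r$, the map $(g,t)\mapsto p_t^g$ is continuous into $L^1$, and into $L^2$ if $p_r\in L^2$. The densities are stochastic and satisfy the Chapman--Kolmogorov equation. So a reversible density chain with every $p_t\in L^2$ satisfies all the axioms for the pseudofinite chains of \cite{towsner}, apart from the normalization $\tr S_1=2$.

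\subsection{Arrays and Couplings}

\begin{definition}
Given a density chain, for instance a finite chain, let $\omega_0,\omega_1,\ldots$ be independent with law $\pi$ and put $\X_{i,j}(t)=p_t(\omega_i,\omega_j)$. The entries with $i\neq j$ form its \emph{off-diagonal array}. If every $S_t$ with $t>0$ is trace class, we may include $i=j$ and obtain the \emph{full array}. Arrays \emph{converge} if each finite collection of entries, at finitely many times, converges in distribution.
\end{definition}

Given a coupling $\gamma_n$ of $\pi_n$ and $\pi$, we regard functions and kernels on either space as functions and kernels on $(\Omega_n\times\Omega,\gamma_n)$, and take norms of differences there. If $\|p_{n,t}-p_t\|_1\to0$ for each $t$, then sampling from $\gamma_n$ shows that the off-diagonal arrays converge. We also use the \emph{cut norm}
\[\|a\|_\square=\sup_{|f|,|h|\le1}\Big|\iint a(x,y)h(x)f(y)\Big|\le\|a\|_1.\]

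\subsection{Statement of Main Results}

\begin{theorem}\label{thm:main}
Take any sequence of finite chains with $\tau<\infty$. After passing to a subsequence, there are a measurable chain $(\Omega,\pi,S)$ with densities $p_t$ for $t>\tau$, a connected rotation group $K$, continuous homomorphisms $g_n:\mathbb{R}\to K$, and couplings $\gamma_n$ of $\pi_n$ and $\pi$, such that the differences
\[\Delta_{n,t}=p_{n,t}-p_t^{g_n(t)}\]
satisfy the following, locally uniformly in $t$.
\begin{itemize}
\item[(a)] For $t>\tau$, $\|\Delta_{n,t}\|_\square\to0$.
\item[(b)] For $t>2\tau$, $\|\Delta_{n,t}\|_1\to0$.
\item[(c)] For $t>2\sigma$, $S_t$ is trace class and $\int\min(1,|\Delta_{n,t}(z,z)|)\,d\gamma_n(z)\to0$.
\end{itemize}
The rotation is fast: for each nontrivial character $\chi$ of $K$ we have $\chi(g_n(t))=e^{ib_nt}$ with $|b_n|\to\infty$.

If the finite chains are reversible, then so is the limit, $K$ may be taken trivial, and (b) holds for all $t>\tau$.
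\end{theorem}

As $t$ grows, $\|p_{n,t}\|_2^2$ decreases continuously from $|\Omega_n|$ to $1$. Any chain with at least three states can therefore be run at a speed for which $\|p_{n,1/2}\|_2^2=2$. For reversible chains this is the normalization $G_n(1)=2$. It forces $\tau\le\sigma\le1/2$, so \emph{every normalized sequence satisfies (a), (b) and (c) for $t>1$ along a subsequence}.

The theorem does not describe the densities at times $t\le\tau$. For $t<\tau$, some subsequence of $(p_{n,t})$ has no uniformly integrable subsequence. Along it the conclusion of (b) is impossible at time $t$, because all the $p^g_t$ have the same distribution. Section 8 shows that $K$ is needed and that neither factor $2$ can be lowered.

When the arrays are assumed to converge, as in the main theorem of \cite{towsner}, the rotation disappears and we get an exact criterion.

\begin{theorem}\label{thm:arrays}
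Suppose that the off-diagonal arrays of a sequence of finite chains converge to $(\X_{i,j})$. The following are equivalent:
\begin{itemize}
\item[(i)] $(\X_{i,j})$ is the off-diagonal array of a density chain;
\item[(ii)] $\EE\,\X_{0,1}(t)=1$ for every $t>0$;
\item[(iii)] $\tau=0$.
\end{itemize}
These conditions hold automatically if the chains are reversible and their full arrays converge. If $\sigma=0$, then, with or without reversibility, the full arrays converge to the full array of the density chain in (i).
\end{theorem}

Towsner's theorem is the reversible case with $\sigma=0$, subject to one correction. The limit is asserted in \cite{towsner} to be normalized, but only $\tr S_1\le2$ survives (see Lemma \ref{lem:steps}). Indeed, let $\pi_n=(1-2/n,1/n,1/n)$ and resample the state from $\pi_n$ at rate $\log2$. Then $G_n(t)=1+2^{1-t}$, while every entry of the full array tends to $1$.

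The remaining results describe the class of limits.

\begin{theorem}\label{thm:converse}
Take a density chain, a rotation group $K$, and continuous homomorphisms $g_n:\mathbb{R}\to K$. There are finite chains and couplings with $\|p_{n,t}-p_t^{g_n(t)}\|_1\to0$ locally uniformly in $t>0$. They can be taken reversible if the given chain is reversible and $K$ is trivial.
\end{theorem}

\begin{theorem}\label{thm:unique}
Two density chains whose off-diagonal arrays have the same law are isomorphic: there is an isomorphism of the probability spaces, modulo null sets, which intertwines the semigroups.
\end{theorem}

\begin{theorem}\label{thm:feller}
Every density chain is isomorphic to one given by a transition function $P_t(x,\cdot)$, defined at every point of a Polish space $E$, with the following properties. Here $\|\cdot\|$ is the total variation norm.
\begin{itemize}
\item[(i)] The topology of $E$ is induced by $d(x,y)=\int_0^\infty e^{-t}\|P_t(x,\cdot)-P_t(y,\cdot)\|\,dt$.
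\item[(ii)] The map $(t,x)\mapsto P_t(x,\cdot)$ is continuous in total variation on $(0,\infty)\times E$. In particular $P_t$ takes bounded measurable functions to continuous ones.
\item[(iii)] For every $x$, $P_t(x,\cdot)\to\delta_x$ weakly as $t\downarrow0$.
\item[(iv)] From every starting point there is a right continuous strong Markov process in $E$ with this transition function.
\end{itemize}
\end{theorem}

This proves Aldous' topological conjecture when the Feller property is understood in terms of bounded continuous functions. The space $E$ is completely metrizable, but we do not claim that $d$ itself is complete. By Zhang's example, one cannot ask instead for a $C_0$-Feller process on a locally compact space.

\section{Waves}

In place of eigenfunctions we use bounded functions which, over short times, are nearly multiplied by a phase. Let $(Z_t)$ be a finite chain started from its stationary distribution. For a function $u$ and a real number $b$, put
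\[D(u,b,t)^2=\EE|u(Z_t)-e^{ibt}u(Z_0)|^2=2\|u\|_2^2-2\operatorname{Re}\big(e^{-ibt}\langle P_tu,u\rangle\big).\]
Let $D'$ be either $\|P_tu-e^{ibt}u\|_2$ or $\|P_t^*u-e^{-ibt}u\|_2$. Conditioning on $Z_0$ or on $Z_t$ gives the first of the following inequalities, and Cauchy--Schwarz gives the second:
\begin{equation}\label{eq:D}
D'\le D(u,b,t),\qquad D(u,b,t)^2\le2\|u\|_2D'.
\end{equation}

Now fix a sequence of finite chains with $\tau<\infty$.

\begin{definition}
A \emph{wave} is a pair $(u,b)$, where $u=(u_n)$ is a sequence of functions on $\Omega_n$ with $|u_n|\le1$ and $b=(b_n)$ is a real sequence, such that
\[\lim_{t\downarrow0}\sup_nD(u_n,b_n,t)=0.\]
We call $b$ its \emph{frequency}.
\end{definition}

By \eqref{eq:D}, either version of $D'$ can replace $D$ in this definition. In particular $(u,b)$ is a wave exactly when $(u,-b)$ is a wave for the reversed chains.

\begin{lemma}\label{lem:waves}
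Let $(u,b)$ and $(v,c)$ be waves.
\begin{itemize}
\item[(i)] The pairs $(uv,b+c)$, $(\bar u,-b)$ and $((P_{n,s}u_n),b)$, for $s\geq0$, are waves. So is $(u,b')$ whenever $b-b'$ is bounded.
\item[(ii)] If $|b_n|\to\infty$, then $\int u_n\,d\pi_n\to0$. If the chains are also reversible, then $\|u_n\|_2\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $D(u_nv_n,b_n+c_n,t)\le D(u_n,b_n,t)+D(v_n,c_n,t)$. Conjugating $u_n$ and negating $b_n$ leaves $D$ unchanged, and replacing $b_n$ by $b_n'$ changes it by at most $t|b_n-b_n'|$. Applying $P_{n,s}$ to $u_n$ does not increase $\|P_{n,t}u_n-e^{ib_nt}u_n\|_2$. This proves (i).

For (ii), \eqref{eq:D} gives $|1-e^{ib_nt}|\,|\int u_n\,d\pi_n|\le D(u_n,b_n,t)$. In the reversible case it also gives $|e^{ib_nt}-e^{-ib_nt}|\,\|u_n\|_2\le2D(u_n,b_n,t)$. Take $t=1/|b_n|$.
\end{proof}

We will show that after time $\tau$ every bounded function has become, up to a small error, a sum of boundedly many waves. Write $B_{n,r}=\{P_{n,r}f:|f|\le1\}$. These sets decrease as $r$ increases.

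\begin{lemma}\label{lem:net}
For $r>\tau$ and $\epsilon>0$ there is an $N$ such that each $B_{n,r}$ contains an $\epsilon$-net, for the $L^2$ norm, of size at most $N$.
\end{lemma}
\begin{proof}
Let $\eta=\epsilon^2/10$ and choose $M$ with $\|(p_{n,r}-M)_+\|_1\le\eta$ for all $n$. Let $A$ be the operator with kernel $\min(p_{n,r},M)$. Then $\|P_{n,r}f-Af\|_1\le\eta$ for $|f|\le1$. The Hilbert--Schmidt norm of $A$ is at most $\sqrt M$. So $A$ is within $\eta$, in operator norm, of an operator $A'$ of rank at most $M/\eta^2$ and norm at most $\sqrt M$.

The image of the unit ball under $A'$ splits into $N=N(M,\eta)$ sets of diameter at most $\eta$. Hence $B_{n,r}$ is a union of $N$ sets of $L^1$ diameter at most $5\eta$. Its members are bounded by $1$, so these sets have $L^2$ diameter at most $\sqrt{10\eta}=\epsilon$.
\end{proof}

\begin{lemma}\label{lem:fourier}
There is an absolute constant $C$ with the following property. Take any finite chain, $\delta,\eta>0$, a function $h$ with $|h|\le1$, and a measurable $c:[0,\delta]\to[0,1]$. Then $\frac1\delta\int_0^\delta c(s)P_sh\,ds$ is within $C\sqrt\eta$, in $L^2$, of a sum of at most $\eta^{-2}$ functions $u$, each of which satisfies, for some real $b$,
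\begin{equation}\label{eq:basic}
|u|\le1,\qquad\|P_tu-e^{ibt}u\|_2\le2t/\delta\quad\text{for all }t\geq0.
\end{equation}
\end{lemma}
\begin{proof}
For $\varphi\in L^2[0,\delta]$ put
\[I(\varphi)=\frac1\delta\int_0^\delta\varphi(s)P_sh\,ds,\qquad\hat\varphi(\xi)=\frac1\delta\int_0^\delta\varphi(s)e^{i\xi s}\,ds.\]
By Bochner's theorem there is a positive measure $m$ of mass at most $1$ such that $\EE\,h(Z_s)\overline{h(Z_{s'})}=\int e^{i\xi(s-s')}dm(\xi)$. Conditioning on $Z_0$ gives
\begin{equation}\label{eq:bochner}
\|I(\varphi)\|_2^2\le\EE\Big|\frac1\delta\int_0^\delta\varphi(s)h(Z_s)\,ds\Big|^2=\int|\hat\varphi|^2dm\le\sup_\xi|\hat\varphi(\xi)|^2.
\end{equation}

Let $\Xi=\{b\in\mathbb{R}:e^{ib\delta}=1\}$. The Fourier series of $c$ is $\sum_{b\in\Xi}\hat c(b)e^{-ibs}$, and $\sum_b|\hat c(b)|^2\le1$. Let $\varphi$ be the sum of the terms with $|\hat c(b)|\le\eta$. The fourth powers of the moduli of these coefficients sum to at most $\eta^2$. By H\"older's inequality with exponents $4$ and $4/3$,
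\[|\hat\varphi(\xi)|\le\sum_{|\hat c(b)|\le\eta}|\hat c(b)|\min\Big(1,\frac2{\delta|\xi-b|}\Big)\le C\sqrt\eta.\]
So $\|I(\varphi)\|_2\le C\sqrt\eta$ by \eqref{eq:bochner}.

At most $\eta^{-2}$ terms remain. Each contributes a function $u=\hat c(b)I(e^{-ib\,\cdot})$, for which
\[P_tu=e^{ibt}\,\frac{\hat c(b)}\delta\int_t^{t+\delta}e^{-ibs}P_sh\,ds.\]
This gives \eqref{eq:basic}.
\end{proof}

\begin{lemma}\label{lem:list}
For $t>\tau$ and $\epsilon>0$ there is a finite list of waves $(u^j,b^j)$ with the following property. For every $n$ and every $f$ with $|f|\le1$, each of $P_{n,t}f$ and $P_{n,t}^*f$ is within $\epsilon$, in $L^2$, of $\sum_{j\in J}u^j_n$ for some set of indices $J$.
\end{lemma}
\begin{proof}
Choose $r\in(\tau,t)$ and put $\delta=t-r$. Let $h_1,\ldots,h_N$ be an $\epsilon/3$-net in $B_{n,r}$, with $N$ independent of $n$. For $s\in[0,\delta]$ the function $P_{n,t-s}f$ lies in $B_{n,r}$. Set $c_j(s)=1$ if $h_j$ is the first member of the net within $\epsilon/3$ of it, and $c_j(s)=0$ otherwise. Then
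\[P_{n,t}f=\frac1\delta\int_0^\delta P_{n,s}P_{n,t-s}f\,ds\]
is within $\epsilon/3$ of $\sum_j\frac1\delta\int_0^\delta c_j(s)P_{n,s}h_j\,ds$. Apply Lemma \ref{lem:fourier} with $NC\sqrt\eta=\epsilon/3$. It shows that each member of $B_{n,t}$ is within $2\epsilon/3$ of a sum of at most $N\eta^{-2}$ functions satisfying \eqref{eq:basic}.

Do this for each member of an $\epsilon/3$-net of bounded size in $B_{n,t}$. After padding with zeros we have, for every $n$, a list of functions and frequencies whose length does not depend on $n$. By \eqref{eq:basic}, the $j$th entries of these lists form a wave. The reversed chains have the same threshold $\tau$, so the same argument gives a list for $P^*_{n,t}$. We join the two lists.
\end{proof}

\section{Limits of General Sequences}

In this section we prove Theorem \ref{thm:main}.

\subsection{The Space and the Group}

Let $\mathcal W$ be a countable set of waves which contains $\mathbf 1=(1,0)$ and the lists of Lemma \ref{lem:list} for all rational $t>\tau$ and rational $\epsilon>0$. By Lemma \ref{lem:waves} we may assume that it is closed under products, conjugation, and the operations $w\mapsto P_qw$ for rational $q\geq0$.

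The frequencies of these waves span a countable vector space $V$ over $\mathbb{Q}$. Pass to a subsequence along which each $b\in V$ either is bounded or has $|b_n|\to\infty$, and restrict all sequences to it. The bounded members of $V$ form a subspace. Choose a complement $\Lambda$ to it. For $w\in\mathcal W$, let $u^w$ be its sequence of functions and let $\beta^w$ be the component of its frequency in $\Lambda$. Then $(u^w,\beta^w)$ is a wave, and
\[\beta^{ww'}=\beta^w+\beta^{w'},\qquad\beta^{\bar w}=-\beta^w,\qquad\beta^{P_qw}=\beta^w.\]

Let $K$ be the dual of the discrete group $\Lambda$. Since $\Lambda$ is countable and torsion free, $K$ is compact, metrizable and connected. Define $g_n:\mathbb{R}\to K$ by
\[g_n(t)(b)=e^{ib_nt}\qquad(b\in\Lambda).\]
The nontrivial characters of $K$ are the evaluations at nonzero $b\in\Lambda$, so the rotation is fast.

Write $z_w$ for the coordinates on the product of closed unit discs indexed by $\mathcal W$. Let $\Omega$ be the closed subset on which
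\[z_{\mathbf 1}=1,\qquad z_{ww'}=z_wz_{w'},\qquad z_{\bar w}=\overline{z_w}.\]
This space is compact and metrizable. By the Stone--Weierstrass theorem, the linear span of the coordinates is dense in $C(\Omega)$. The group $K$ acts continuously on $\Omega$ by $z_w(gx)=g(\beta^w)z_w(x)$. Define $\phi_n:\Omega_n\to\Omega$ by $z_w\circ\phi_n=u_n^w$.

We pass to a subsequence one last time, so that $(\phi_n)_*\pi_n$ converges weakly to a measure $\pi$ and $g_n(q)$ converges for every rational $q$. By Lemma \ref{lem:waves}(ii), $\int z_w\,d\pi=0$ whenever $\beta^w\neq0$. Hence $K$ preserves $\pi$.

Weak convergence gives couplings $\gamma_n$ of $\pi_n$ and $\pi$ under which the distance between $\phi_n(x_n)$ and $x$ tends to $0$ in probability. For $f_n\in L^2(\pi_n)$ and $f\in L^2(\pi)$, we write $f_n\to f$ if $\|f_n-f\|_{L^2(\gamma_n)}\to0$. Such limits preserve inner products and nonnegativity. We have $f\circ\phi_n\to f$ if $f$ is continuous, or is the indicator of a set with null boundary.

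\subsection{The Semigroup}

\begin{lemma}\label{lem:semigroup}
There is a measurable chain $(\Omega,\pi,S)$, with $K$ as a rotation group, which has the following property. If $t_n\to t$, $g_n(t_n)\to g$ and $f_n\to f$ along a subsequence, then $P_{n,t_n}f_n\to U_gS_tf$ along that subsequence.
\end{lemma}
\begin{proof}
For $w\in\mathcal W$ put $v_n^w(t)=e^{-i\beta_n^wt}P_{n,t}u_n^w$. Because $(u^w,\beta^w)$ is a wave, these functions of $t$ are uniformly equicontinuous in $L^2$. For rational $q$, $v_n^w(q)$ converges to a scalar multiple of $z_{P_qw}$. So there is a continuous $v^w:[0,\infty)\to L^2(\pi)$ with $v_n^w(t_n)\to v^w(t)$ whenever $t_n\to t$. Moreover
\begin{equation}\label{eq:eigen}
U_hv^w(t)=h(\beta^w)v^w(t)\qquad(h\in K),
\end{equation}
first for rational $t$ and then by continuity.

Suppose that $t_n\to t$ and $g_n(t_n)\to g$ along a subsequence. Then $P_{n,t_n}u_n^w\to g(\beta^w)v^w(t)=U_gv^w(t)$. The $P_{n,t_n}$ are contractions and the coordinates have dense span. Hence there is a contraction $T$ of $L^2(\pi)$ with $Tz_w=U_gv^w(t)$, such that $P_{n,t_n}f_n\to Tf$ whenever $f_n\to f$. Taking $f_n=f\circ\phi_n$ for continuous $f$ shows that $T$ preserves nonnegativity, constants and integrals.

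Thus $S_t=U_g^{-1}T$ is a Markov operator with $S_tz_w=v^w(t)$. This formula shows that $S_t$ depends only on $t$, and compactness of $K$ shows that it is defined for every $t\geq0$. The formula also gives strong continuity and $S_0=I$. By \eqref{eq:eigen}, $S_t$ commutes with each $U_h$.

Finally, choose a subsequence along which $g_n(s)\to g$ and $g_n(t)\to h$. Passing to the limit in $P_{n,s+t}=P_{n,s}P_{n,t}$ gives $U_{gh}S_{s+t}=U_gS_sU_hS_t$. So $S_{s+t}=S_sS_t$.
\end{proof}

If the chains are reversible, Lemma \ref{lem:waves}(ii) gives $z_w=0$ almost everywhere whenever $\beta^w\neq0$. Then every $U_g$ is the identity, and we may replace $K$ by the trivial group. Lemma \ref{lem:semigroup} then shows that $S_t$ is self-adjoint.

\subsection{Convergence of the Densities}

Choose finite Borel partitions $\mathcal P_k$ of $\Omega$ whose cells have null boundaries and whose mesh tends to $0$. Let $\Pi^k$ be conditional expectation given $\mathcal P_k$, and let $\Pi_n^k$ be conditional expectation on $\Omega_n$ given $\phi_n^{-1}\mathcal P_k$. For kernels $a$ on $\Omega$ and $a_n$ on $\Omega_n$, write $a^k=(\Pi^k\otimes\Pi^k)a$ and $a_n^k=(\Pi_n^k\otimes\Pi_n^k)a_n$. Since continuous kernels are dense, $a^k\to a$ in $L^1$.

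\begin{lemma}\label{lem:steps}
For $t>\tau$ the operator $S_t$ has a density. Suppose that $t_n\to t>\tau$ and $g_n(t_n)\to g$ along a subsequence, and put $a_n=p_{n,t_n}$ and $a=p_t^g$. Then, along that subsequence, $\|a_n^k-a^k\|_1\to0$ for each $k$, and $\|p_t\|_2\le\liminf\|a_n\|_2$.
\end{lemma}
\begin{proof}
Such a subsequence exists for every $t>\tau$, and we work along it. Let $\nu_n$ be the image of the measure $a_n\,d(\pi_n\times\pi_n)$ under $\phi_n\times\phi_n$. By Lemma \ref{lem:semigroup}, $\nu_n$ converges weakly to a measure $\nu$ with
\[\int h(x)f(y)\,d\nu=\int h\cdot U_gS_tf\,d\pi\qquad(f,h\in C(\Omega)).\]
For continuous $H:\Omega^2\to[0,1]$ and any $M$,
\[\int H\,d\nu\le M\int H\,d(\pi\times\pi)+\limsup_n\|(a_n-M)_+\|_1.\]
By regularity the same holds for indicators of Borel sets. The last term tends to $0$ as $M\to\infty$, so $\nu\ll\pi\times\pi$. Hence $U_gS_t$ has a density, and so does $S_t$.

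Let $A,B\in\mathcal P_k$ have positive measure. Lemma \ref{lem:semigroup} shows that the value of $a_n^k$ on $\phi_n^{-1}A\times\phi_n^{-1}B$ tends to the value of $a^k$ on $A\times B$. So $a_n^k-a^k\to0$ in probability. Both kernels are nonnegative with integral $1$, and $a^k$ is bounded. Therefore $\|a_n^k-a^k\|_1=2\|(a^k-a_n^k)_+\|_1\to0$.

By Fatou's lemma, $\|a^k\|_2\le\liminf\|a_n^k\|_2\le\liminf\|a_n\|_2$. Letting $k\to\infty$ gives the same bound for $\|a\|_2=\|p_t\|_2$.
\end{proof}

Put
\[\theta_k(s)=\sup_n\sup_{|f|\le1}\max\big(\|(I-\Pi_n^k)P_{n,s}f\|_2,\ \|(I-\Pi_n^k)P^*_{n,s}f\|_2\big).\]
This is nonincreasing in $s$.

\begin{lemma}\label{lem:smooth}
If $s>\tau$, then $\theta_k(s)\to0$ as $k\to\infty$. For reversible chains this holds for every $s>0$.
\end{lemma}
\begin{proof}
For the first claim we may assume that $s$ is rational. The norm $\|(I-\Pi_n^k)u_n^w\|_2$ is at most the largest oscillation of $z_w$ on a cell of $\mathcal P_k$, which tends to $0$. Since $\mathcal W$ contains the lists of Lemma \ref{lem:list}, we get $\limsup_k\theta_k(s)\le\epsilon$ for every rational $\epsilon>0$.

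In the reversible case fix $q>\tau$ and $\epsilon>0$. Choose a polynomial $\sum_{j\geq1}c_j\lambda^j$, without constant term, which is within $\epsilon$ of $\lambda^{s/q}$ on $[0,1]$. By the spectral theorem, $\|P_{n,s}-\sum_jc_jP_{n,jq}\|\le\epsilon$ for all $n$. Hence $\theta_k(s)\le\epsilon+\theta_k(q)\sum_j|c_j|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
If locally uniform convergence fails, it fails along a subsequence with $t_n\to t$ in the stated range and $g_n(t_n)\to g$. Use the notation of Lemma \ref{lem:steps}. We know that $p_{t_n}^{g_n(t_n)}\to a$ in $L^1$, that $a^k\to a$ in $L^1$, and that $\|a_n^k-a^k\|_1\to0$. So it suffices to prove $\lim_k\limsup_n\|a_n-a_n^k\|=0$ in the relevant norm. Now
\[a_n-a_n^k=((I-\Pi_n^k)\otimes I)a_n+(\Pi_n^k\otimes I)(I\otimes(I-\Pi_n^k))a_n,\]
and $\Pi_n^k\otimes I$ contracts both norms. We bound the first term. The second is bounded in the same way, using the reversed chains.

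For (a), choose $s\in(\tau,t)$. For large $n$ the cut norm of the first term is
\[\sup_{|f|\le1}\|(I-\Pi_n^k)P_{n,t_n}f\|_1\le\theta_k(s).\]

For (b), Lemma \ref{lem:smooth} lets us choose $r>\tau$ and $s>0$ with $r+s<t$ and $\theta_k(s)\to0$. This is possible if $t>2\tau$, and for reversible chains if $t>\tau$. For large $n$ we have $a_n=(P_{n,s}\otimes I)p_{n,t_n-s}$ and $t_n-s\geq r$. Split $p_{n,t_n-s}$ into its minimum with $M$ and the remainder. Each column of the first part is bounded by $M$, so
\[\|((I-\Pi_n^k)\otimes I)a_n\|_1\le M\theta_k(s)+2\|(p_{n,r}-M)_+\|_1.\]
Take the upper limit in $n$, then let $k\to\infty$, and then let $M\to\infty$.
\end{proof}

\subsection{The Diagonal}

Without reversibility, the singular values of $P_{n,t}$ need not have uniformly small tails for all $t>2\sigma$. We use eigenvalues instead, through the following facts about compact operators \cite{simon}. Eigenvalues are counted with algebraic multiplicity.
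\begin{itemize}
\item The trace of a trace class operator is the sum of its eigenvalues (Lidskii). In particular $\tr XY=\tr YX$ whenever both products are trace class.
\item The squared moduli of the eigenvalues sum to at most the squared Hilbert--Schmidt norm (Weyl).
\item Nonzero eigenvalues and singular values are continuous under convergence in operator norm.
\end{itemize}

\begin{lemma}\label{lem:trace}
Let $l\geq1$ and $m=2l+1$. Let $P_n$ and $F_n$ be contractions of $\ell^2$ converging strongly to $P$ and $F$, with each $P_n$ of finite rank. Suppose that each word of length $l$ in the two letters $P_n$ and $F_nP_n$ is bounded in Hilbert--Schmidt norm and converges in operator norm. Then $P_n^m\to P^m$ in operator norm, $P^m$ is trace class, and $\tr(F_nP_n^m)\to\tr(FP^m)$.
\end{lemma}
\begin{proof}
The limiting words of length $l$ are Hilbert--Schmidt. A word of length $m$ consists of two words of length $l$ with one letter between them. It therefore converges in operator norm, and its limit is trace class.

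Fix $z\in\mathbb{C}$ and put $B_n=P_n+zF_nP_n$ and $B=P+zFP$. Then $B_n^m\to B^m$ in operator norm, and $B_n^l$ is bounded in Hilbert--Schmidt norm. By Weyl's inequality, the eigenvalues of $B_n^m$ satisfy $\sum|\lambda|^{2l/m}\le C$ with $C$ independent of $n$. So those of modulus less than $\eta$ contribute at most $C\eta^{1/m}$ to the trace. Continuity of the remaining eigenvalues and Lidskii's theorem give $\tr B_n^m\to\tr B^m$.

Both traces are polynomials in $z$ of degree at most $m$, so their coefficients converge. The coefficient of $z$ in $\tr B^m$ is $\sum_{j<m}\tr(P^jFP^{m-j})=m\tr(FP^m)$, and likewise for $B_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By Lemma \ref{lem:steps}, $S_r$ is Hilbert--Schmidt for $r>\sigma$. So for $t>2\sigma$ the operator $U_gS_t$ is trace class, and by strong continuity it depends continuously on $(g,t)$ in trace norm.

Suppose that (c) fails along a subsequence with $t_n\to t>2\sigma$ and $g_n(t_n)\to g$. Choose $m=2l+1$ with $lt/m>\sigma$. Let $P_n$ and $T_n$ be the Markov operators on $L^2(\gamma_n)$ with kernels $p_{n,t_n/m}$ and $p_t^g$, and put $A_n=P_n^m-T_n$. Then, for some $\epsilon>0$ and all large $n$ in the subsequence,
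\begin{equation}\label{eq:bad}
\int\min(1,|\diag A_n|)\,d\gamma_n\geq2\epsilon.
\end{equation}
The $A_n$ are bounded in trace norm. Take singular value decompositions $A_n=\sum_js_{n,j}\langle\cdot,e_{n,j}\rangle e'_{n,j}$, and refine the subsequence so that $s_{n,j}\to s_j$ for each $j$. Choose $k$ with $\sum_{j>k}s_j<\epsilon$. Write $A_n=H_n+R_n$, where $H_n$ consists of the first $k$ terms.

If $\|f\|_2\le1$, then splitting $f$ at height $L$ gives $\|A_nf\|_1\le L\|p_{n,t_n}-p_t^g\|_\square+2/L$. By (a), it follows that $s_{n,j}e'_{n,j}=A_ne_{n,j}$ tends to $0$ in $L^1$. Since $e_{n,j}$ is bounded in $L^2$, we conclude that $\diag H_n\to0$ in probability.

Let $F_n$ be multiplication by a function of modulus at most $1$ for which $\tr(F_nR_n)=\|\diag R_n\|_1$. The kernel of a word of length $l$ in $P_n$ and $F_nP_n$ is bounded in modulus by $p_{n,lt_n/m}$. So these words are bounded in Hilbert--Schmidt norm.

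We now move all the operators to one Hilbert space. Make a countable list of sequences of vectors $x_{n,i}\in L^2(\gamma_n)$, indexed by $i\geq1$, with three properties:
\begin{itemize}
\item for each $n$, the vectors have dense span;
\item for each $j$, the list includes the sequences of $j$th left and right singular vectors of $T_n$, of $H_n$, and of each word of length $l$;
\item the list is closed under applying $(P_n)$ and $(F_n)$.
\end{itemize}
For each $n$, apply Gram--Schmidt to $x_{n,1},x_{n,2},\ldots$, and send the $i$th resulting vector, when it is nonzero, to the $i$th basis vector of $\ell^2$. This embeds $L^2(\gamma_n)$ isometrically in $\ell^2$. Extend the operators by zero on the orthogonal complement.

Now $P_n$ and $F_n$ send each basis vector into a finite dimensional space independent of $n$. So along a further subsequence they converge strongly, to $P$ and $F$ say. Each word of length $l$ is within $O(j^{-1/2})$, in operator norm, of the first $j$ terms of its singular value decomposition. These truncations form a bounded sequence in a fixed finite dimensional space of matrices. Hence we may assume that the words converge in operator norm. The singular values of $T_n$ do not depend on $n$, and $H_n$ has rank at most $k$. The same argument therefore lets us assume that $T_n\to T$ and $H_n\to H$ in trace norm.

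By Lemma \ref{lem:trace}, $R_n$ converges in operator norm to $R=P^m-T-H$, and $\tr(F_nR_n)\to\tr(FR)$. The singular values of $R$ are $s_{k+1},s_{k+2},\ldots$. So $\lim\|\diag R_n\|_1=\tr(FR)<\epsilon$, which contradicts \eqref{eq:bad}.
\end{proof}

\section{Convergent Arrays}

\begin{lemma}\label{lem:norotation}
Suppose that $\tau=0$ and that the off-diagonal arrays converge. Then, in Theorem \ref{thm:main}, $p_t^g=p_t$ for all $g\in K$ and $t>0$.
\end{lemma}
\begin{proof}
Fix $t>0$. The function $\Phi(s,g)=\|p_{t+s}^g-p_t\|_1$ is continuous on $[0,1]\times K$. Convergence of the arrays and uniform integrability give
\[\|p_{n,t+s}-p_{n,t}\|_1\to\psi(s):=\EE|\X_{0,1}(t+s)-\X_{0,1}(t)|.\]
Since $K$ preserves $\pi$, Theorem \ref{thm:main}(b) turns this into $\Phi(s,g_n(s))\to\psi(s)$ for every $s$. In particular $\psi$ is bounded and measurable.

For continuous $H$ on $[0,1]\times K$ we have
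\[\int_0^1H(s,g_n(s))\,ds\to\int_0^1\!\int_KH(s,g)\,dg\,ds,\]
where $dg$ is Haar measure. Indeed, for $H(s,g)=h(s)\chi(g)$ this is the Riemann--Lebesgue lemma, because the rotation is fast, and such functions have dense span.

Take $H(s,g)=|\Phi(s,g)-h(s)|$ with $h$ continuous. We obtain $\iint|\Phi-h|=\int|\psi-h|$. Letting $h\to\psi$ in $L^1$ shows that $\Phi(s,g)=\psi(s)$ almost everywhere. By continuity $\Phi$ does not depend on $g$. Hence $\Phi(0,g)=\Phi(0,1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arrays}]
Stochasticity shows that (i) implies (ii). Nonnegative random variables of mean $1$ which converge in distribution to a variable of mean $1$ are uniformly integrable, so (ii) implies (iii). Under (iii), Theorem \ref{thm:main}(b) and Lemma \ref{lem:norotation} give a density chain and a subsequence along which $\|p_{n,t}-p_t\|_1\to0$ for all $t>0$. This proves (i).

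For reversible chains, $\int p_{n,t}(x,y)^2\,d\pi_n(y)=p_{n,2t}(x,x)$. So for every $L$,
\[\|(p_{n,t}-M)_+\|_1\le\pi_n\{x:p_{n,2t}(x,x)>L\}+L/M.\]
If the full arrays converge, their diagonal entries are tight, and therefore $\tau=0$.

Finally let $\sigma=0$. By Theorem \ref{thm:main} and Lemma \ref{lem:norotation}, every subsequence has a further subsequence whose full arrays converge to the full array of a density chain. These chains all have the same off-diagonal array. They are therefore isomorphic by Theorem \ref{thm:unique}, which is proved independently below. So the whole sequence converges.
\end{proof}

\section{Finite Approximation and Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
For each $n$, the semigroup $t\mapsto U_{g_n(t)}S_t$ is itself a density chain. So it is enough to approximate one density chain within $\epsilon$ on a given interval $[t_0,t_1]\subset(0,\infty)$. We use a finite form of the usual approximation of the generator by $(S_h-I)/h$.

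Let $N$ be Poisson with mean $t/h$. By Chebyshev's inequality and the continuity of $t\mapsto p_t$, we can choose $h>0$ so that
\[2\PP(N=0)+\sum_{j\geq1}\PP(N=j)\|p_{jh}-p_t\|_1<\epsilon/2\qquad(t_0\le t\le t_1).\]
Next choose a finite partition into cells of positive measure, with conditional expectation $\Pi$, and a small $\eta>0$, so that
\[a=(1-\eta)(\Pi\otimes\Pi)p_h+\eta\]
satisfies $\|a-p_h\|_1<\epsilon h/(2t_1)$. The kernel $a$ is the density of a strictly positive stochastic matrix $A$ on the cells, whose stationary distribution is given by their measures. Take the finite chain with rate matrix $(A-I)/h$, and couple each point of $\Omega$ with its cell. This chain is reversible if $p_h$ is symmetric.

Its density at time $t$ is $\sum_{j\geq0}\PP(N=j)a_j$, where $a_j$ is the density of $A^j$. Replacing one factor at a time gives $\|a_j-p_{jh}\|_1\le j\|a-p_h\|_1$ for $j\geq1$. So its distance from $p_t$ is at most $(t/h)\|a-p_h\|_1+\epsilon/2<\epsilon$.
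\end{proof}

Uniqueness for reversible chains of finite trace is proved in \cite{towsner}, using the corresponding theorem for graph limits \cite{bcl}. In our setting, strong continuity at $0$ takes the place of twin-freeness.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $(\omega_i)$ and $(\omega_i')$ be the two samples. Couple them so that their off-diagonal arrays agree at rational times, and so that they are conditionally independent given this common array. The pairs $(\omega_i,\omega_i')$ are then exchangeable. By de Finetti's theorem they are conditionally independent with a common random law $\gamma$. By the law of large numbers, $\gamma$ almost surely has marginals $\pi$ and $\pi'$. Fixing a typical $\gamma$, we obtain a coupling such that
\[p_q(x,y)=p_q'(x',y')\quad\text{for }\gamma\times\gamma\text{-almost all }((x,x'),(y,y'))\]
and all rational $q>0$.

For bounded $f$ on $\Omega$, put $f'(x')=\EE_\gamma[f(x)\mid x']$. Integrating the last identity against $f(y)$ gives $S_qf(x)=S_q'f'(x')$ for $\gamma$-almost all $(x,x')$. Letting $q\downarrow0$ gives $f(x)=f'(x')$. So, up to null sets, each bounded function of $x$ is a function of $x'$, and conversely by symmetry. The spaces are standard, so $\gamma$ is carried by the graph of an isomorphism. It intertwines the semigroups at rational times, and hence at all times.
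\end{proof}

\section{The Feller Property}

\begin{proof}[Proof of Theorem \ref{thm:feller}]
Let $\mathcal L$ be the set of \emph{entrance laws}, that is, families $\mu=(\mu_t)_{t>0}$ of probability densities in $L^1(\pi)$ with $S_s^*\mu_t=\mu_{s+t}$. Each is continuous in $t$. Put
\[d(\mu,\nu)=\int_0^\infty e^{-t}\|\mu_t-\nu_t\|_1\,dt.\]
Since $\|\mu_t-\nu_t\|_1$ is nonincreasing in $t$, it is at most $d(\mu,\nu)/(1-e^{-t})$. So convergence in $d$ is equivalent to convergence at each $t$, or at each $t=1/k$, and $\mathcal L$ is complete and separable.

For almost every $x$, the densities $p_q(x,\cdot)$ with $q$ rational satisfy the defining relation at rational times. They therefore extend to a point $\iota(x)\in\mathcal L$. The map $\iota$ is measurable, and for each $t$ we have $\iota(x)_t=p_t(x,\cdot)$ for almost all $x$. Choose countably many bounded Borel functions $f$ which separate points, and rationals $q_k\downarrow0$ along which $S_{q_k}f\to f$ almost everywhere for each of them. This shows that $\iota$ is injective off a null set. Hence it is an isomorphism onto $(\mathcal L,\iota_*\pi)$.

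For every $\mu\in\mathcal L$ define $P_t(\mu,\cdot)=\iota_*(\mu_t\pi)$. Then
\begin{equation}\label{eq:bary}
\int\nu_t\,P_s(\mu,d\nu)=\int p_t(x,\cdot)\mu_s(x)\,d\pi(x)=\mu_{s+t}.
\end{equation}
So the Chapman--Kolmogorov equation holds at every point. Also $\|P_t(\mu,\cdot)-P_s(\nu,\cdot)\|=\|\mu_t-\nu_s\|_1$. Thus (i) and (ii) hold on all of $\mathcal L$.

Put $\rho(\mu,s)=\int d(\mu,\nu)P_s(\mu,d\nu)$, which is continuous on $\mathcal L\times(0,\infty)$, and let
\[E=\{\mu:\liminf_{s\downarrow0}\rho(\mu,s)=0\}=\bigcap_k\bigcup_{s<1/k}\{\mu:\rho(\mu,s)<1/k\}.\]
This set is a $G_\delta$, so it is Polish. Partition $\Omega$ into countably many sets $A$ whose images under $\iota$ have small diameter. Strong continuity gives $\sum_A\langle S_s1_A,1_A\rangle\to1$ as $s\downarrow0$. It follows that $\int\rho(\iota(x),s)\,d\pi(x)\to0$, and by Fatou's lemma $\iota_*\pi(E)=1$. Hence $P_t(\mu,E)=1$ for all $\mu$ and $t>0$, and we can restrict the transition function to $E$.

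Fix $\mu\in E$. Let $(Y_s)_{s>0}$ be a Markov process with this transition function, where $Y_s$ has law $P_s(\mu,\cdot)$. By \eqref{eq:bary}, for each $T$ the process $M_s^T=(Y_s)_{T-s}$, $0<s<T$, is a martingale with values in $L^1(\pi)$. On $(0,T']$, where $T'<T$, it consists of conditional expectations of $M^T_{T'}$. Approximate this variable by simple ones, and apply Doob's maximal inequality and the regularization theorem for scalar martingales. We find that almost surely, for all rational $T$, the process $M^T$ has a right limit along the rationals at every $s\in[0,T)$.

Given $s\geq0$ and $t>0$, choose a rational $T\in(s,s+t)$. Then $(Y_q)_t=S^*_{q+t-T}M_q^T$ converges as $q\downarrow s$ through the rationals. Hence $\widetilde Y_s=\lim_{q\downarrow s}Y_q$ exists in $\mathcal L$ for all $s\geq0$, and is right continuous.

In particular $\rho(\mu,s)$ has the limit $\EE\,d(\mu,\widetilde Y_0)$ as $s\downarrow0$. Since $\mu\in E$, this limit is $0$. This proves (iii), and shows that $\widetilde Y_0=\mu$. For fixed $s>0$ we have $Y_s\in E$ almost surely. So by (iii), $Y_q\to Y_s$ in probability as $q\downarrow s$, and $\widetilde Y$ is a modification of $Y$. It is right continuous and $P_t$ preserves bounded continuous functions. Approximating stopping times from above by dyadic ones shows that it is strong Markov for the usual augmentation of its filtration.

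It remains to check that $\widetilde Y$ never leaves $E$. For a bounded stopping time $\zeta$,
\[\EE\,\rho(\widetilde Y_\zeta,s)=\EE\,d(\widetilde Y_\zeta,\widetilde Y_{\zeta+s})\to0\qquad(s\downarrow0).\]
So $\widetilde Y_\zeta\in E$ almost surely, by Fatou's lemma. The optional section theorem \cite{dm} says that an optional set which is nonempty with positive probability contains the graph of a stopping time that is finite with positive probability. Applied to $\{s:\widetilde Y_s\notin E\}$, it shows that this set is almost surely empty. This proves (iv).
\end{proof}

\section{Sharpness}

\begin{example}[The rotation is needed]
On $\mathbb{Z}/n$, jump from $x$ to $x+1$ at rate $n^2$. For each $n$th root of unity $\zeta$, the function $x\mapsto\zeta^x$ is an eigenfunction of $Q_n$ with eigenvalue $n^2(\zeta-1)$. Hence
\[\|p_{n,t}\|_2^2=\sum_\zeta e^{-tn^2|1-\zeta|^2}\le\sum_{k\in\mathbb{Z}}e^{-16k^2t},\]
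and $\sigma=\tau=0$.

Suppose that the off-diagonal arrays converged along a subsequence. By Theorem \ref{thm:main}(b) and Lemma \ref{lem:norotation}, we would have $\|p_{n,1+1/(2n)}-p_{n,1}\|_1\to0$ along a further subsequence. Let $\zeta$ be the root with least positive argument and put $\lambda_n=n^2(\zeta-1)$. Testing on its eigenfunction bounds this norm below by $|e^{\lambda_n}|\,|e^{\lambda_n/(2n)}-1|$. The first factor has a positive limit and the second tends to $2$. So no subsequence converges.
\end{example}

\begin{example}[The threshold $2\tau$]
We construct a sequence with $\tau=1$ such that, for each $t\in(1,2)$, no subsequence of the off-diagonal arrays at time $t$ converges to the array of any measurable kernel. The conclusion of Theorem \ref{thm:main}(b) at time $t$ would produce such a subsequence, since $K$ is compact.

Let $n$ run through the odd primes, and let $\kappa$ be the Legendre symbol modulo $n$. The states are the pairs $(r,v)\in\{1,\ldots,n\}\times\mathbb{Z}/n$, and moves occur at rate $n$. If $r>1$, a move decreases $r$ by $1$. If $r=1$, the move is a \emph{renewal}: $r$ is redrawn uniformly, and $v$ receives an independent increment $\xi$ with $\PP(\xi=a)=(1+\kappa(a))/n$. The stationary distribution is
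\[\pi_n(r,v)=\frac{2(n+1-r)}{n^2(n+1)}.\]
Let $N_t$ count the renewals up to time $t$. The times between renewals converge in law to the uniform distribution on $[0,1]$. In stationarity, the time of the first renewal has limiting density $2(1-s)$ on $[0,1]$. So $\PP(N_t=0)\to(1-t)_+^2$, and $\liminf\PP(N_t=1)>0$ for $0<t<2$.

The part of $p_{n,t}$ coming from $N_t=0$ has mass $\PP(N_t=0)$, and is supported on the set $\{v=v'\}$ of measure $1/n$. For the other part, note that $\EE N_t\le C_t$, uniformly in $n$ and in the initial state. A renewal at time $s\le t$ is the last one before $t$, and leads to a given $r'$, with probability
\[\frac1n\sum_{j=r'}^n\PP\big(\operatorname{Poisson}(n(t-s))=j-r'\big)\le\frac1n.\]
Given the path of the first coordinate, if there has been a renewal then each $v'$ has probability at most $2/n$. So this part of the density is at most $C_t(n+1)/(n+1-r')$, which is bounded in $L^{3/2}$. Thus $\tau=1$.

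Let $y_n((r,v),(r',v'))=\kappa(v'-v)$. By the evaluation of Gauss sums, the normalized Fourier coefficients of $\kappa$ have modulus at most $n^{-1/2}$. Hence $\EE\,\kappa(\xi_1+\cdots+\xi_j)$ has modulus at most $n^{-1/2}$ for $j\geq2$. It equals $1-1/n$ for $j=1$ and $0$ for $j=0$. So for $1<t<2$,
\begin{equation}\label{eq:corr}
\liminf_n\iint p_{n,t}\,y_n=\liminf_n\PP(N_t=1)>0.
\end{equation}

Suppose that along a subsequence the arrays at time $t$ converge to the array of a kernel $a$, which must be integrable. Approximate $a$ within $\epsilon$ in $L^1$ by a finite sum $\sum_lc_l1_{A_l\times B_l}$. Sample $L$ row states and $L$ further column states from $\pi_n$, and let $X$ and $Y$ be the resulting matrices of values of $p_{n,t}$ and $y_n$. Consider the mean absolute distance from $X$ to the set of matrices $\sum_lc_l1_{I_l\times J_l}$, where the $I_l$ and $J_l$ are arbitrary sets of indices. It is a Lipschitz function of $X$. By uniform integrability, its expectation has a limit, which is at most $\epsilon$.

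For every rectangle $I\times J$,
\[L^{-2}\Big|\sum_{I\times J}Y_{ij}\Big|\le\big(L^{-4}\tr((YY^*)^2)\big)^{1/4}.\]
Moreover $\EE\,L^{-4}\tr((YY^*)^2)\le1/n+2/L$. Here the first term bounds the sum of the fourth powers of the moduli of the Fourier coefficients, and the second accounts for repeated indices. Therefore, along the subsequence,
\[\limsup_n\iint p_{n,t}\,y_n=\limsup_n\EE\,L^{-2}\sum_{i,j}X_{ij}Y_{ij}\le\epsilon+(2/L)^{1/4}\sum_l|c_l|.\]
Letting $L\to\infty$ and then $\epsilon\to0$ contradicts \eqref{eq:corr}.
\end{example}

\begin{example}[The threshold $2\sigma$]
On $n$ points, resample the state uniformly at rate $\log n$. Then $\|p_{n,t}-1\|_1\le2n^{-t}$ and $p_{n,t}(x,x)=1+(n-1)n^{-t}$. So $\tau=0$, $\sigma=1/2$, and the limit is the one point chain. The diagonal tends to $\infty$ for $t<1$ and to $2$ for $t=1$. Thus Theorem \ref{thm:main}(c) fails at every $t\le2\sigma$.
\end{example}

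\begin{example}[A convergent diagonal with the wrong limit]
The last assertion of Theorem \ref{thm:arrays} needs some hypothesis, even for reversible chains whose full arrays converge. Take the states $(\ell,i)\in\{0,1\}\times\{1,\ldots,n^3\}$. While $\ell=0$, resample $i$ uniformly at rate $n$. Let $\ell$ change from $0$ to $1$ at rate $1/n$, and back at rate $1$. This chain is reversible, and the level $\ell=0$ has mass tending to $1$.

Splitting functions of $i$ into constants and functions of mean zero gives
\[p_{n,t}((0,i),(0,j))=(1+1/n)\big(\alpha_0+(n^3\delta_{ij}-1)\alpha_n\big),\]
where $\alpha_c$ is the upper left entry of $e^{-tA_c}$ and
\[A_c=\begin{pmatrix}c+1/n&-n^{-1/2}\\-n^{-1/2}&1\end{pmatrix}.\]
We have $\alpha_0\to1$. The eigenvalues of $A_n$ are $n+o(1)$ and $1+o(1)$, and a unit eigenvector for the second has first coordinate asymptotic to $n^{-3/2}$. So $n^3\alpha_n\to e^{-t}$. The off-diagonal entries of the array tend to $1$, as for the one point chain, but the diagonal entries tend to $1+e^{-t}$.
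\end{example}

\end{document}
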